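\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\Rp{R_{\mathrm{proper}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Minimax $\ell_1$ Estimation of Distributions with Bounded Entropy: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the estimation, under $\ell_1$ loss, of a discrete distribution with entropy at most $H$. Han, Jiao and Weissman showed that the minimax risk with $n$ samples is asymptotically $H/\ln n$ and is attained by hard thresholding. They also showed that it doubles when the estimate must be a probability distribution, in which case the empirical distribution attains it. We give a short proof of these results and of their non-asymptotic forms. Thresholding is analyzed through the entropy of the sample, with no tail bounds and no case analysis. All three lower bounds come from one random relabeling, with no Bayes estimator to compute. We also show that an integrality assumption in the original proof can be relaxed but not dropped.
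\end{abstract}

\section{Introduction and Main Results}

Let $P=(p_1,p_2,\ldots)$ be an unknown distribution on the positive integers, to be estimated from $n\ge2$ independent samples. All that is known about $P$ is that its entropy $H(P)\triangleq\sum_i p_i\ln(1/p_i)$ is at most some $H>0$.

An estimator $\hat P$ maps the sample to a real sequence. It is called \emph{proper} if this sequence is always a probability distribution. The maximum risk and the two minimax risks are
\begin{align*}
 r(\hat P)\triangleq\sup_{P:H(P)\le H}\bE_P\|\hat P-P\|_1,\qquad
 R\triangleq\inf_{\hat P}r(\hat P),\qquad
 \Rp\triangleq\inf_{\hat P\text{ proper}}r(\hat P).
\end{align*}
Two estimators are of interest. The first is the empirical distribution $P_n$, which is the maximum likelihood estimator (MLE). The second is its hard-thresholded version
\begin{align*}
 \hat P_\tau(i)\triangleq P_n(i)\,\mathbf{1}\{P_n(i)>\tau\},\qquad 0<\tau<1.
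\end{align*}

The main result of Han, Jiao and Weissman \cite[Thms. 3--5]{HJW} consists of finite-sample bounds that determine $r(P_n)$, $R$ and $\Rp$ asymptotically, including the constants. The purpose of this paper is to prove it more simply. Their results for a prescribed support size are a separate matter and are not treated here.

\subsection{Main results}

\subsubsection{Upper bounds}
The first theorem holds for every threshold.

\begin{theorem}\label{th_upper}
For every $\tau\in(0,1)$,
\begin{align}
 r(P_n)&\le\frac{2H}{\ln(1/\tau)}+\frac{1}{\sqrt{n\tau}},\label{eq_mle}\\
 r(\hat P_\tau)&\le\frac{H}{\ln(1/\tau)}+\frac{2}{\sqrt{n\tau}}.\label{eq_thr}
\end{align}
\end{theorem}

Let $\eta>1$ and $\Delta_n\triangleq(\ln n)^{2\eta}/n$. Substituting $\tau=\Delta_n$ in \eqref{eq_mle} and $\tau=e^2\Delta_n$ in \eqref{eq_thr} gives the following.

\begin{corollary}\label{cor_upper}
Each of the following bounds holds whenever its first denominator is positive:
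\begin{align}
 r(P_n)&\le\frac{2H}{\ln n-2\eta\ln\ln n}+(\ln n)^{-\eta},\label{eq_mle2}\\
 r(\hat P_{e^2\Delta_n})&\le\frac{H}{\ln n-2-2\eta\ln\ln n}+\frac2e(\ln n)^{-\eta}.\label{eq_thr2}
\end{align}
\end{corollary}

Inequality \eqref{eq_mle2} is the upper bound of \cite[Thm. 3]{HJW}. Inequality \eqref{eq_thr2} concerns the same estimator as \cite[Thm. 4]{HJW}, and improves each term of the bound given there, namely
\begin{align*}
 \frac{H}{\ln n-\ln(2e^2)-2\eta\ln\ln n}+(\ln n)^{-\eta}+n^{1-e^2/4}.
\end{align*}

\subsubsection{Lower bounds}
The second theorem says that every estimator pays for the mass that the sample misses, and a proper estimator pays for it twice.

\begin{theorem}\label{th_lower}
Let $Q=(q_1,\ldots,q_S)$ be any distribution with $H(Q)\le H$, and let $M_n(Q)\triangleq\sum_i q_i(1-q_i)^n$. Then
\begin{align*}
 R\ge M_n(Q),\qquad r(P_n)\ge\Rp\ge2M_n(Q).
\end{align*}
\end{theorem}

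Taking $Q$ to have one heavy atom and many equal light atoms gives the lower bounds of \cite[Thms. 3--5]{HJW}.

\begin{corollary}\label{cor_lower}
Let $c\in(0,1)$, $n\ge e^H$ and $\delta=cH/\ln n$, and define the real number $S'>0$ by
\begin{align}\label{eq_S}
 \delta\ln(S'/\delta)-(1-\delta)\ln(1-\delta)=H.
\end{align}
Suppose that either $S'$ is an integer or $S'\ge1+2/c$. Then
\begin{align}
 R&\ge\frac{cH}{\ln n}\left(1-n^{1-1/c}(1-c)^{-1/c}\right),\label{eq_low1}\\
 \Rp&\ge\frac{2cH}{\ln n}\left(1-n^{1-1/c}(1-c)^{-1/c}\right),\label{eq_low2}
\end{align}
and, if also $(1-c)n\ge1$,
\begin{align}
 r(P_n)\ge\frac{2cH}{\ln n}\left(1-((1-c)n)^{-1/c}\right)^n.\label{eq_low3}
\end{align}
\end{corollary}

\begin{remark}\label{rem_int}
The statements in \cite{HJW} carry no condition on $S'$, but their proofs take $S'$ to be an integer. Corollary \ref{cor_lower} therefore includes every case proved there. Some condition is necessary: for $n=8$, $c=1/2$ and small enough $H$, all of \eqref{eq_low1}--\eqref{eq_low3} are false. In the cases that the corollary excludes, the three inequalities still hold after subtracting $2e(1+2/c)n^{-1/c}$ from their right-hand sides.
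\end{remark}

\subsubsection{Asymptotics}
For fixed $H$ and $c$, the condition on $S'$ holds for all large $n$, so the sharp constants follow without restriction.

\begin{corollary}\label{cor_asym}
For every $H>0$ and $\eta>1$, as $n\to\infty$,
\begin{align*}
 R\sim r(\hat P_{e^2\Delta_n})\sim\frac{H}{\ln n},\qquad
 \Rp\sim r(P_n)\sim\frac{2H}{\ln n}.
\end{align*}
\end{corollary}

Neither estimator uses the value of $H$.

\subsection{Discussion}

The only earlier proof of these sharp constants that we know of is the one in \cite{HJW}. We describe what is kept from it, what is removed, and where the other ideas come from.

\subsubsection{Hard thresholding}
The estimator $\hat P_\tau$ is taken from \cite{HJW}, as is the use of entropy to bound the total mass of small atoms. Our proof of \eqref{eq_mle} is essentially theirs, and the split into large and small atoms already appears in Berend and Kontorovich \cite{BK}.

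The difference lies in \eqref{eq_thr}. In \cite{HJW} the symbols are sorted by their true probabilities, while the estimator sorts them by their empirical ones. Reconciling the two takes three lemmas for three ranges of $p_i$, and Chernoff bounds for both binomial tails. We apply the entropy bound to $P_n$ itself, so that there is nothing to reconcile. The only probabilistic inputs are the binomial variance and the familiar inequality $\bE H(P_n)\le H(P)$ (see, e.g., \cite{AK}). Cohen, Kontorovich and Wolfer \cite{CKW} likewise bound the error of the MLE by a concave functional of $P_n$, in their case $\sum_i\sqrt{P_n(i)/n}$, and then apply Jensen's inequality.

\subsubsection{Lower bounds}
In \cite{HJW}, the bound for the MLE uses an exact formula for the binomial mean absolute deviation. The bound on $R$ uses the posterior and the Bayes estimator under a prior with a uniformly random support. The bound on $\Rp$ needs a further minimization of the posterior risk over the simplex.

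We keep their choice of $Q$, and their idea of hiding its support in an alphabet $k$ times larger with $k\to\infty$. However, we hide each atom independently in a block of its own, and we count only the mass that the estimator fails to cover. A single estimate then replaces the three calculations. Independent random labels at unobserved points are a standard device in learning theory, used for example by Ehrenfeucht \emph{et al.} \cite{EHKV}. Rajaraman \emph{et al.} \cite{RYJR} use it in a similar way for imitation learning.

\subsubsection{Missing mass}
The quantity $M_n(Q)$ is the expected missing mass. Its maximum under an entropy constraint was studied by Berend, Kontorovich and Zagdanski \cite{BKZ}, and a connection between missing mass and total variation risk appears in \cite{CKW}. Our proofs do not rely on any of the cited results.

Section \ref{sec_proofs} proves the two theorems. Appendix \ref{app_lem} contains two elementary lemmas, and Appendix \ref{app_cor} derives Corollaries \ref{cor_lower} and \ref{cor_asym} and Remark \ref{rem_int}.

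\section{Proofs of Main Theorems}\label{sec_proofs}

\subsection{Analysis of the MLE}

Let $H(P)\le H$ and $A=\{i:p_i>\tau\}$. Since $\bE P_n(A^c)=P(A^c)$, Lemma \ref{lem_split} with $(Q,Q')=(P,P_n)$ gives
\begin{align*}
 \bE\|P_n-P\|_1\le2P(A^c)+\bE\sum_{i\in A}|P_n(i)-p_i|
 \le\frac{2H}{\ln(1/\tau)}+\frac{\bE\|P_n-P\|_2}{\sqrt\tau}.
\end{align*}
By Lemma \ref{lem_jensen}, $\bE\|P_n-P\|_2\le1/\sqrt n$, which proves \eqref{eq_mle}.

\subsection{Analysis of the Hard-Thresholding Estimator}

Now exchange the roles of $P$ and $P_n$. Let $A=\{i:P_n(i)>\tau\}$ be the set of retained symbols, and let $W=\sum_{i\in A}|P_n(i)-p_i|$. Both distributions have total mass one, so
\begin{align*}
 P(A^c)-P_n(A^c)=P_n(A)-P(A)\le W.
\end{align*}
Hence, for every sample, Lemma \ref{lem_split} with $(Q,Q')=(P_n,P)$ gives
\begin{align*}
 \|\hat P_\tau-P\|_1=P(A^c)+W\le P_n(A^c)+2W
 \le\frac{H(P_n)}{\ln(1/\tau)}+\frac{2\|P_n-P\|_2}{\sqrt\tau}.
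\end{align*}
Taking expectations and using Lemma \ref{lem_jensen} proves \eqref{eq_thr}, and with it Theorem \ref{th_upper}. \qed

\subsection{Proof of the Lower Bounds in Theorem \ref{th_lower}}

Fix an estimator $\hat P$ with $r\triangleq r(\hat P)<\infty$ and an integer $k\ge1$. Identify the first $Sk$ symbols with the pairs $(i,u)$, where $1\le i\le S$ and $1\le u\le k$. Let $U_1,\ldots,U_S$ be independent and uniform on $\{1,\ldots,k\}$, and let $P^U$ put mass $q_i$ on the symbol $(i,U_i)$. To sample from $P^U$, draw $J_1,\ldots,J_n$ i.i.d. from $Q$, independently of $U$, and reveal the pairs $(J_t,U_{J_t})$. Expectations below are over both $U$ and $J$. Since $H(P^U)=H(Q)\le H$, we have $\bE\|\hat P-P^U\|_1\le r$, and so $\bE\|\hat P\|_1\le1+r$.

Let $E_i$ be the event that no $J_t$ equals $i$, so that $\bP(E_i)=(1-q_i)^n$. Condition on $J$ and on all $U_j$ with $j\ne i$. On $E_i$ this determines the sample, and hence $\hat P$, while $U_i$ remains uniform. Therefore
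\begin{align}\label{eq_guess}
 \sum_{i=1}^S\bE\big[\mathbf{1}_{E_i}|\hat P(i,U_i)|\big]
 \le\sum_{i=1}^S\frac1k\sum_{u=1}^k\bE|\hat P(i,u)|\le\frac{1+r}{k}.
\end{align}
The mass that $\hat P$ fails to cover is
\begin{align*}
 D\triangleq\sum_x\big(P^U(x)-\hat P(x)\big)_+
 \ge\sum_{i=1}^S\mathbf{1}_{E_i}\big(q_i-|\hat P(i,U_i)|\big),
\end{align*}
where $y_+=\max\{y,0\}$. By \eqref{eq_guess},
\begin{align*}
 \bE D\ge M_n(Q)-\frac{1+r}{k}.
\end{align*}
We always have $\|\hat P-P^U\|_1\ge D$. If $\hat P$ is proper, the entries of $P^U-\hat P$ sum to zero, so $\|\hat P-P^U\|_1=2D$. Letting $k\to\infty$ gives $r\ge M_n(Q)$ in general, and $r\ge2M_n(Q)$ for every proper estimator, including $P_n$. \qed

The argument uses only finitely supported distributions. It also covers randomized estimators, by conditioning on their internal randomness as well.

\appendices
\section{Auxiliary Lemmas}\label{app_lem}

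\begin{lemma}\label{lem_split}
Let $Q,Q'$ be distributions, $\tau\in(0,1)$ and $A=\{i:q_i>\tau\}$. Then
\begin{align*}
 Q(A^c)\le\frac{H(Q)}{\ln(1/\tau)},\qquad
 \sum_{i\in A}|q_i-q_i'|\le\frac{\|Q-Q'\|_2}{\sqrt\tau}.
\end{align*}
\end{lemma}
\begin{proof}
All terms of $H(Q)$ are non-negative, and each $i\notin A$ contributes at least $q_i\ln(1/\tau)$. The second bound is the Cauchy--Schwarz inequality with $|A|\le1/\tau$.
\end{proof}

\begin{lemma}\label{lem_jensen}
For every $P$, we have $\bE H(P_n)\le H(P)$ and $\bE\|P_n-P\|_2\le1/\sqrt n$.
\end{lemma}
\begin{proof}
Since $\bE P_n(i)=p_i$ and $x\ln(1/x)$ is concave, the first bound is Jensen's inequality in each coordinate. The second follows from $\bE\|P_n-P\|_2^2=\sum_i p_i(1-p_i)/n\le1/n$.
\end{proof}

\section{Proofs of the Corollaries and the Remark}\label{app_cor}

\subsection{Proof of Corollary \ref{cor_lower}}

Note that $0<\delta\le c<1$. Since $-(1-\delta)\ln(1-\delta)\le\delta$, equation \eqref{eq_S} gives
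\begin{align}\label{eq_atom}
 \delta/S'\le e^{1-H/\delta}=e\,n^{-1/c}.
\end{align}
Let $m=\lfloor S'\rfloor$. Under either hypothesis, $m\ge1$ and $S'/m\le1+c/2\le e^{c/2}$. Using $-\ln(1-c)\ge c+c^2/2$, we get
\begin{align*}
 \delta/m\le e^{1+c/2}n^{-1/c}\le((1-c)n)^{-1/c}\triangleq a.
\end{align*}
The distribution $Q=(\delta/m,\ldots,\delta/m,1-\delta)$ has entropy at most $H$, by \eqref{eq_S} and $m\le S'$. Moreover, $M_n(Q)\ge\delta(1-\delta/m)^n$. This is at least $\delta(1-na)$ by Bernoulli's inequality, and at least $\delta(1-a)^n$ when $a\le1$. Theorem \ref{th_lower} now yields \eqref{eq_low1}--\eqref{eq_low3}. \qed

\subsection{Proof of Corollary \ref{cor_asym}}

Corollary \ref{cor_upper} gives the upper bounds, since $\eta>1$. For fixed $c\in(0,1)$, inequality \eqref{eq_atom} shows that $S'\ge cHn^{1/c}/(e\ln n)\to\infty$. Thus \eqref{eq_low1} and \eqref{eq_low2} hold for all large $n$, and the factor in parentheses tends to one. Finally, let $c\uparrow1$. \qed

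\subsection{Proof of Remark \ref{rem_int}}

Suppose that $H(P)\le H<1$, and let the most likely symbol have probability $1-\epsilon$. Then $H\ge-\ln(1-\epsilon)\ge\epsilon$. Every other atom is thus at most $H$, and so $H\ge\epsilon\ln(1/H)$. The point mass at the most likely symbol is at $\ell_1$ distance $2\epsilon$ from $P$, and at expected distance $2\epsilon$ from $P_n$. The triangle inequality gives
\begin{align*}
 R\le\Rp\le r(P_n)\le\frac{4H}{\ln(1/H)}=o(H)\qquad\text{as }H\to0.
\end{align*}
For $n=8$ and $c=1/2$, the right-hand sides of \eqref{eq_low1}--\eqref{eq_low3} are fixed positive multiples of $H$. All three inequalities therefore fail for small $H$.

In any excluded case we have $S'<1+2/c$. By \eqref{eq_atom}, each right-hand side is then at most $2\delta<2e(1+2/c)n^{-1/c}$, which proves the last claim. \qed

\end{document}
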